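# Entanglement entropies of ground states of quantum impurity models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of a lattice Fermi sea with an arbitrary interacting impurity are studied. The entropy of a region surrounding the impurity is shown to differ from its free value by a bounded amount, uniformly in the size of the region and in the interaction. On a half-line the difference converges to a nonnegative limit. At weak coupling this limit is at most the entropy of the impurity, up to a small error.

## 1 Introduction

A quantum impurity model is a system of free fermions perturbed by an arbitrary interaction $V$ among finitely many modes. The Kondo and Anderson models are the standard examples. Let $\omega$ be a ground state, $\omega_0$ the unperturbed Fermi sea, and $S_\omega(A)$ the von Neumann entropy of a finite region $A$. We study the impurity entanglement entropy
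$$\Delta_\omega(A):=S_\omega(A)-S_{\omega_0}(A).$$
For a region of linear size $L$ in $d$ dimensions the free entropy grows like $L^{d-1}\log L$ [12, 15, 24]. Conformal field theory and numerical work predict that $\Delta_\omega$ nevertheless stays bounded, and that on a half-line it tends to a constant, the boundary entropy $\log g$ of Affleck and Ludwig [1, 2, 8, 21]. To our knowledge neither boundedness nor convergence has been proved for interacting lattice models.

Without interactions, Müller and Schulte [19, 20] showed that a compactly supported potential in $\mathbb R^d$ preserves the order of growth of the entropy and, for $d\ge2$, its leading coefficient. For interacting impurities, Bravyi and Gosset [7] proved exponential decay of the occupation numbers of a ground state. This was recently refined scale by scale in [5, 14]. Such estimates allow a bounded number of excitations at each dyadic energy scale. About $\log L$ scales lie above the energy $1/L$, so they do not give a bound independent of $L$. For relativistic field theories with a conformal bulk, the boundary entropy is known to be monotone [9, 11, 13] and bounded from below [17].

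We prove the following for every ground state, with no assumption on its infrared behavior.

1. In every dimension, $|\Delta_\omega(A)|$ is bounded for regions surrounding the impurity, uniformly in their size and in $V$ (Theorems 4.4 and 5.1).
2. On a half-line, $\Delta_\omega([1,L])$ converges to a limit $s_\infty(\omega)\ge0$; that is, $g$ exists and $g\ge1$ (Theorem 5.3).
3. If the impurity is coupled to the chain with strength $\alpha$, then $s_\infty(\omega)$ is at most the entropy of the impurity plus $C\sqrt\alpha$ (Theorem 5.4).

Two earlier ideas are used. One is the pull-through formula, together with the vanishing of asymptotic annihilation operators on ground states; for bosons see Arai, Hirokawa and Hiroshima [3]. The other, due to Casini, Salazar Landea and Torroba [9], is to move a region onto a light ray on which the state is the vacuum. A lattice has no light rays, so we construct a substitute from the spectral representation near the Fermi level.

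Section 2 defines the models and locates the excitations of a ground state. Section 3 reduces $\Delta_\omega$ to the entropy of the high energy modes, which is bounded in Section 4. Section 5 treats tight-binding models, and Section 6 contains some remarks. Three auxiliary lemmas are proved in the Appendix.

## 2 Ground states of impurity models: general aspects

### 2.1 CAR algebras and entropies

Let $\mathfrak h$ be a separable Hilbert space with scalar product $(\cdot,\cdot)$, antilinear in the first argument. Subspaces are closed, $P_X$ is the projection onto $X$, $P_X^\perp:=1-P_X$, and $\|\cdot\|_1$ is the trace norm. The CAR algebra $\mathfrak A(X)$ is generated by the annihilation operators $c(f)$, $f\in X$.

**All states are even**, i.e., they vanish on odd monomials. States on the algebras of two orthogonal subspaces then have a product $\omega\times\omega'$ [4]. For $\dim X<\infty$, $S_\omega(X)$ is the entropy of $\omega$ on the matrix algebra $\mathfrak A(X)$. For $X\perp Y$ we put $S_\omega(X|Y):=S_\omega(X\oplus Y)-S_\omega(Y)$.

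Let mutually orthogonal finite-dimensional subspaces be given in any order. The Jordan–Wigner transformation turns the algebra of their sum into a tensor product, and the density matrix of an even state on a consecutive block is then a partial trace. The following known results therefore apply, with absolute constants $C$.

- **(S.1)** $|S_\omega(X|Y)|\le S_\omega(X)\le\dim X\,\log2$.
- **(S.2)** (Strong subadditivity [18].) $S_\omega(X|Y\oplus Z)\le S_\omega(X|Y)$ and $S_\omega(X|Y)+S_\omega(X|Z)\ge0$.
- **(S.3)** (Alicki–Fannes–Winter [23].) If $\|\omega-\omega'\|\le2\eta\le2$, then $|S_\omega(X|Y)-S_{\omega'}(X|Y)|\le C(1+\dim X)\,\eta\log(e/\eta)$.
- **(S.4)** (Small incremental entangling [22], applied to a purification.) Let $X\subset A$, $Z\perp A$, and let $K=K^*\in\mathfrak A(X\oplus Z)$ be even. The entropy of $A$ in the state $\omega(e^{isK}\cdot e^{-isK})$ is Lipschitz in $s$ with constant $C\|K\|\dim X$.

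**Lemma 2.1.** *For every state $\omega$ and all finite-dimensional $A,B$,*
$$|S_\omega(A)-S_\omega(B)|\le C\|P_A-P_B\|_1.$$

**Lemma 2.2.** *Let $A,U$ be finite-dimensional and $I\perp U$. There is a finite-dimensional $A'$ with $U\subset A'$, $A'\perp I$ and*
$$\|P_A-P_{A'}\|_1\le14\,\big(\|P_A^\perp P_U\|_1+\|P_AP_I\|_1\big).$$

Both lemmas are proved in the Appendix.

### 2.2 Total Hamiltonians

Let $h$ be a bounded self-adjoint operator on $\mathfrak h$ with spectral measure $E(\cdot)$. Our first assumption expresses that $h$ has finite range.

- **(A.1)** $\ker h=\{0\}$, and there are finite-dimensional subspaces $\mathfrak h_0\subset\mathfrak h_1\subset\cdots$ with dense union such that $h\mathfrak h_L\subset\mathfrak h_{L+1}$.

We write $P_L$ for the projection onto $\mathfrak h_L$. The free dynamics is $\tau^0_t(c(f))=c(e^{ith}f)$, with generator $\mathcal L_0$. The interaction is any even self-adjoint $V\in\mathfrak A(\mathfrak h_0)$, and $\tau_t$ is the dynamics generated by $\mathcal L:=\mathcal L_0+i[V,\cdot]$.

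A *ground state* is a state with $-i\omega(a^*\mathcal La)\ge0$ for all $a\in D(\mathcal L)$. It is $\tau_t$-invariant. In its GNS representation $(\mathcal H,\Psi)$ the dynamics is implemented by a Hamiltonian $H\ge0$ with $H\Psi=0$. Limit points of even ground states of the finite-volume truncations are ground states [6, Section 5.3.3].

From now on **constants $C$ depend only on $h$ and $(\mathfrak h_L)$, never on $V$ or $\omega$.**

Let $\mathfrak h_\pm$ be the positive and negative spectral subspaces of $h$. Put $b(f):=c(f)$ for $f\in\mathfrak h_+$ and $b(f):=c(f)^*$ for $f\in\mathfrak h_-$. For a state $\omega$ put
$$\nu(f):=\omega\big(b(f)^*b(f)\big)^{1/2}\le\|f\|.$$
The Fermi sea $\omega_0$ is the state with $\nu\equiv0$. We call $X$ *adapted* if $X=(X\cap\mathfrak h_+)\oplus(X\cap\mathfrak h_-)$. Then $\omega_0$ is pure on $\mathfrak A(X)$ and is a product with respect to $X\oplus X^\perp$.

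Let $N$ be the positive operator that leaves $\mathfrak h_\pm$ invariant and satisfies $(f,Nf)=\nu(f)^2$ there. For adapted $Y$ define
$$\gamma(Y):=\operatorname{Tr}(P_YNP_Y)^{1/4}.$$
By Jensen's inequality, every orthonormal basis $(e_k)$ of $Y$ taken from $\mathfrak h_+\cup\mathfrak h_-$ satisfies
$$\gamma(Y)\le\sum_k\nu(e_k)^{1/2},\tag{2.1}$$
with equality for an eigenbasis. Hence $\gamma$ is subadditive on orthogonal sums. By the min-max principle it is monotone in $Y$.

We write $G\to X$ if $G$ runs through adapted finite-dimensional subspaces of $X$ with $P_G\to P_X$ strongly. If $\gamma(X)<\infty$, then $\gamma(X\ominus G)\to0$ as $G\to X$, by min-max and dominated convergence.

**Lemma 2.3.** *Let $\omega$ be a state, $Y$ adapted, and $\omega^Y:=\omega|_{\mathfrak A(Y^\perp)}\times\omega_0|_{\mathfrak A(Y)}$. For every finite-dimensional $A$,*
$$|S_\omega(A)-S_{\omega^Y}(A)|\le C\gamma(Y).$$

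*Proof.* First let $Y=\mathbb Ce$ with $\|e\|=1$, and put $b=b(e)$, $p=bb^*$. Then $\omega^Y(a)=\omega(pap)+\omega(b^*ab)$, so $\|\omega-\omega^Y\|\le3\nu(e)$. The two states agree on $\mathfrak A(A\cap e^\perp)$, and $A\cap e^\perp$ has codimension at most one in $A$. By (S.3) their entropies on $A$ differ by at most $C\nu(e)^{1/2}$.

In general we may assume $\gamma(Y)<\infty$. Apply this step successively to the vectors of an eigenbasis in (2.1). Each step leaves $\nu$ unchanged on the other basis vectors, and the resulting states converge weakly to $\omega^Y$. $\square$

Let $X$ be adapted with $\gamma(X)<\infty$, and let $B\perp X$ be finite-dimensional. For adapted finite-dimensional $G\subset G'\subset X$, Lemma 2.3 with $Y=X\ominus G$ gives $|S_\omega(G'\oplus B)-S_\omega(G\oplus B)|\le C\gamma(X\ominus G)$. Hence $S_\omega(X\oplus B):=\lim_{G\to X}S_\omega(G\oplus B)$ exists, and
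$$|S_\omega(X\oplus B)-S_\omega(G\oplus B)|\le C\gamma(X\ominus G).\tag{2.2}$$
The entropy inequalities in (S.1) and (S.2) pass to this limit.

### 2.3 Regularity of ground states

From here on $\omega$ is a ground state and $(u_a)$ is an orthonormal basis of $\mathfrak h_1$. We state the next lemma for $\mathfrak h_-$. For $\mathfrak h_+$ one replaces $h$ by $-h$ and $\mathcal H$ by its conjugate space.

**Lemma 2.4.** *There are $x_a,y_a\in\mathcal H$ of norm at most $C$ such that, with $\phi_a(z):=x_a+(H+z)^{-1}y_a$,*
$$b(f)\Psi=\sum_a\int\phi_a(|\varepsilon|)\,(u_a,E(d\varepsilon)f)\tag{2.3}$$
*for all $\lambda>0$ and $f\in E((-\infty,-\lambda])\mathfrak h$.*

*Proof.* Put $\Xi f:=c(f)^*\Psi$, so that $\|\Xi\|\le1$. For $f\perp\mathfrak h_0$ the operator $c(f)^*$ commutes with $V$, and hence $H\Xi f=\Xi hf$. Thus $\Xi':=\Xi(1-P_0)$ satisfies
$$H\Xi'-\Xi'h=\Xi(P_0h-hP_0)=:F,$$
where $F=FP_1$ and $\|F\|\le2\|h\|$. Integrating the derivative of $e^{-sH}\Xi'e^{sh}f$ gives
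$$\Xi'f=\int_0^\infty e^{-sH}Fe^{sh}f\,ds.$$
This is (2.3) with $x_a=\Xi P_0u_a$ and $y_a=Fu_a$. $\square$

The second assumption concerns the Fermi level.

- **(A.2)** Near $\varepsilon=0$ the matrix-valued measure $P_1E(d\varepsilon)P_1$ has a real analytic density $\rho(\varepsilon)$.

By Rellich's theorem [16, II.6], and since $\rho\ge0$, we have near $0$
$$\rho=\sum_{i=1}^r\beta_i^2\,(\xi_i,\cdot)\,\xi_i .$$
Here the $\xi_i(\varepsilon)\in\mathfrak h_1$ are analytic and orthonormal, and the $\beta_i\not\equiv0$ are real analytic. Order them so that $\beta_i(0)\ne0$ exactly for $i\le r_1$. Define $v(\varepsilon):\mathfrak h_1\to\mathbb C^r$ by $(vu)_i=\beta_i(\xi_i,u)$.

Fix $\delta\in(0,1/2)$ so small that all this holds on $[-2\delta,2\delta]$, that $\beta_i\neq0$ there for $i\le r_1$, and that $v$ extends analytically to a neighborhood of $|z|\le2\delta$. The map $\varphi(h)u\mapsto\varphi vu$, for $u\in\mathfrak h_1$ and $\varphi$ supported in $(-2\delta,2\delta)$, identifies a reducing subspace of $h$ with
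$$\mathfrak h_c=L^2((-2\delta,2\delta);\mathbb C^r).$$
On this subspace $h$ is multiplication by $\varepsilon$.

For $j\ge1$ put $\lambda_j:=2^{-j}\delta$. Consider the normalized Legendre polynomial of degree $n\ge0$ on one of the two shells $\lambda_j<\pm\varepsilon\le2\lambda_j$, multiplied by the $i$-th basis vector of $\mathbb C^r$. If $i\le r_1$, we call this function a *principal vector of type $(j,n)$*. There are $2r_1$ of each type. Let $\mathfrak r$ be the orthogonal complement in $\mathfrak h$ of all principal vectors.

The following proposition is an infinite-volume counterpart of the decay estimates in [5, 7, 14], in a basis whose position in space we can control.

**Proposition 2.5.** *Assume (A.1) and (A.2). Then $\nu(e)\le C2^{-n}$ for every principal vector $e$ of type $(j,n)$, and $\gamma(\mathfrak r)\le C$.*

*Proof.* We treat $\mathfrak h_-$.

*(Step I) The shells.* Fix $\lambda=\lambda_j$ and $i\le r$. Let $f$ be a scalar function $p$ on the negative shell times the $i$-th basis vector. By (2.3),
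$$b(f)\Psi=\int p(\varepsilon)\kappa(|\varepsilon|)\,d\varepsilon,\qquad \kappa(t):=\sum_a\overline{(v(-t)u_a)_i}\,\phi_a(t).$$
The function $\kappa$ continues analytically to the disc $|z-3\lambda/2|\le\lambda$. On this disc $\|(H+z)^{-1}\|\le1/|z|$, so
$$\kappa(z)=(H+z)^{-1}w+O(1),\qquad w:=\sum_a\overline{(v(0)u_a)_i}\,y_a .$$
If $i>r_1$, then $w=0$ and $\|\kappa\|\le C$.

If $i\le r_1$, take $p=1$. The bound $\nu(f)\le\|f\|$ gives
$$\Big\|\int_\lambda^{2\lambda}(H+t)^{-1}w\,dt\Big\|\le C\lambda^{1/2}.$$
By the spectral theorem, $\|(H+2\lambda)^{-1}w\|\le C\lambda^{-1/2}$. Since $|x+z|\ge(x+2\lambda)/4$ for $x\ge0$ and $z$ in the disc, we get $\|\kappa\|\le C\lambda^{-1/2}$ on the disc.

By Cauchy's estimate, the Taylor polynomial of degree less than $n$ approximates $\kappa$ on $[\lambda,2\lambda]$ within $2^{1-n}\sup\|\kappa\|$. The Legendre polynomial of degree $n$ is orthogonal to it. For the corresponding unit vector we obtain $\nu\le C2^{-n}$ if $i\le r_1$, and $\nu\le C2^{-n-j/2}$ if $i>r_1$. The vectors with $i>r_1$ therefore contribute at most $C$ to (2.1).

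*(Step II) The rest.* On $E([-\delta,0))\mathfrak h\cap\mathfrak h_c^\perp$ we have $\nu=0$ by (2.3).

On $[\delta,\|h\|]$ the functions $\phi_a$ are approximated by polynomials of degree less than $n$ within $C\theta^n$, for a fixed $\theta<1$. So $\nu(f)\le C\theta^n\|f\|$ for every $f\in E((-\infty,-\delta))\mathfrak h$ orthogonal to $h^k\mathfrak h_1$, $0\le k<n$. These are at most $n\dim\mathfrak h_1$ conditions. By the min-max principle, $\gamma(E((-\infty,-\delta))\mathfrak h)\le C$. $\square$

In particular $\gamma(E(|\varepsilon|>\lambda)\mathfrak h)<\infty$, so that
$$N^{1/2}E(|\varepsilon|>\lambda)\ \text{ is compact for every }\lambda>0.\tag{2.4}$$

## 3 Reduction to high energies

The last assumption says that modes of low energy are spread out in space.

- **(A.3)** $\|P_LE([-\lambda,\lambda])\|^2\le CL\lambda$ for all $L\ge1$ and $\lambda>0$.

We assume (A.1)–(A.3) in this section and the next.

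**Lemma 3.1.** *Let $1\le\ell\le L$ and $\mathfrak h_\ell\subset A\subset\mathfrak h_L$. Every principal vector $e$ of type $(j,n)$ satisfies*
$$\|P_A^\perp e\|\le C(n+1)^{3/2}(2^{-j}\ell)^{-1/2},\qquad \|P_Ae\|\le C(2^{-j}L)^{1/2}.\tag{3.1}$$

*Proof.* The second bound follows from (A.3).

For the first, let $p$ be the Legendre function defining $e$. Then $e=\sum_a\varphi_a(h)u_a$ with $\varphi_a=p\,(u_a,\xi_i)/\beta_i$. We have $\sup|p|=((2n+1)/\lambda_j)^{1/2}$, and $p$ has at most $n+1$ monotone pieces on its shell. So the total variation of $\varphi_a$ on $\mathbb R$ is at most $C(n+1)^{3/2}2^{j/2}$.

Write $\varphi_a=\int1_{(t,\infty)}\,d\varphi_a(t)$, where $|t|\le\delta$. It suffices to show that $\|P_\ell^\perp E((t,\infty))u_a\|\le C\ell^{-1/2}$. Substitute $\varepsilon=(\|h\|+1)\cos\vartheta$ and take a Fejér mean. This gives a polynomial $q$ of degree less than $\ell$ with
$$|1_{(t,\infty)}(\varepsilon)-q(\varepsilon)|\le C(1+\ell|\varepsilon-t|)^{-1}\qquad(|\varepsilon|\le\|h\|).$$
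By (A.1), $q(h)u_a\in\mathfrak h_\ell$. The spectral measure of $u_a$ has a bounded density on $[-2\delta,2\delta]$, so the square of the right-hand side has integral at most $C/\ell$. $\square$

Consider a decomposition $\mathfrak h=U\oplus M\oplus I\oplus Y$ into adapted subspaces, with $U$ and $M$ finite-dimensional. In our applications $U$ is almost inside the region, $I$ is almost outside it, and $Y$ is almost unexcited.

Let $U'$ be a copy of $U$ orthogonal to $\mathfrak h$. Define a state $\omega'$ on $\mathfrak A(U'\oplus\mathfrak h)$ as the product of two states: the copy on $\mathfrak A(U'\oplus M)$ of $\omega|_{\mathfrak A(U\oplus M)}$, and $\omega_0$ on $\mathfrak A(\mathfrak h\ominus M)$.

**Lemma 3.2.** *For every finite-dimensional $A\subset\mathfrak h$,*
$$|S_\omega(A)-S_{\omega'}(U'\oplus A)|\le C\big(\|P_A^\perp P_U\|_1+\|P_AP_I\|_1+\gamma(Y)\big).\tag{3.2}$$
*If $M=\{0\}$, the left-hand side equals $|\Delta_\omega(A)-S_\omega(U)|$.*

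*Proof.* By Lemmas 2.1 and 2.2 we may replace $A$ in both entropies by $U\oplus A''$ with $A''\subset M\oplus Y$. By Lemma 2.3 we may then replace $\omega$ by $\omega^Y$. Finally,
$$S_{\omega^Y}(U\oplus A'')=S_{\omega'}(U'\oplus A'')=S_{\omega'}(U'\oplus U\oplus A''),$$
because $\omega'$ is pure on $\mathfrak A(U)$. If $M=\{0\}$, then $S_{\omega'}(U'\oplus A)=S_\omega(U)+S_{\omega_0}(A)$. $\square$

Put $j_\ell:=\lfloor\log_2\ell\rfloor$, and let $U_\ell$ be spanned by the principal vectors with $n<j_\ell-j$.

**Proposition 3.3.** *If a finite-dimensional $A$ satisfies (3.1) with $1\le\ell\le L$, then*
$$|\Delta_\omega(A)-S_\omega(U_\ell)|\le C\big(1+\log(L/\ell)\big).$$

*Proof.* Take $U=U_\ell$ and $M=\{0\}$, and let $I$ be spanned by the principal vectors with $n<j-j_L$. Summing (3.1) over $p=j_\ell-j$ and over $p=j-j_L$ gives
$$\|P_A^\perp P_U\|_1+\|P_AP_I\|_1\le C\sum_{p\ge1}p^{5/2}2^{-p/2}\le C.$$
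The space $Y$ consists of $\mathfrak r$ and the principal vectors with $n\ge d_j:=\max(j_\ell-j,\,j-j_L,\,0)$. By Proposition 2.5,
$$\gamma(Y)\le C+C\sum_j2^{-d_j/2}\le C(1+j_L-j_\ell).$$
Now apply Lemma 3.2. $\square$

## 4 Boundedness of the impurity entropy

The space $U_\ell$ involves about $\log_2\ell$ energy scales, each of which may be excited. We bound its entropy by applying Proposition 3.3 to a second family of regions, which the free dynamics translates exactly.

### 4.1 Chiral regions

Add a decoupled bath $\mathfrak l:=L^2((-\pi,\pi);\mathbb C^r)$, and put $\hat{\mathfrak h}:=\mathfrak h\oplus\mathfrak l$ and $\hat h:=h\oplus\varepsilon$. We extend $\omega$ by the Fermi sea of $\mathfrak l$ and keep the name $\omega$. The extended state is invariant under the extended dynamics, and $N=0$ on $\mathfrak l$. We include $\mathfrak l$ in $\mathfrak r$. Then Proposition 2.5, (2.4), Lemma 3.2 and Proposition 3.3 remain valid in $\hat{\mathfrak h}$.

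Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-\delta,\delta]$ and supported in $(-2\delta,2\delta)$. Define
$$J:\mathfrak l\to\mathfrak h_c\oplus\mathfrak l,\qquad Jf:=\chi f\oplus(1-\chi^2)^{1/2}f.$$
This is an isometry with $\hat hJ=J\varepsilon$, and its range contains $L^2([-\delta,\delta];\mathbb C^r)\subset\mathfrak h_c$. Let
$$\mathfrak g:=E(|\varepsilon|>\delta)\hat{\mathfrak h}\cap(\operatorname{Ran}J)^\perp .$$
Then $\mathfrak g$ reduces $\hat h$, and $\mathfrak h_1\subset\mathfrak g\oplus\operatorname{Ran}J$. Since $\mathfrak g\subset\mathfrak r$, we have $\gamma(\mathfrak g)\le C$.

For $x\in\mathbb R$ put $W_x:=J(e^{-ix\varepsilon}\mathbb C^r)$. The spaces $W_x$ with $x\in t+\mathbb Z$ are mutually orthogonal and span $\operatorname{Ran}J$. Moreover $e^{-it\hat h}W_x=W_{x+t}$. For $u\in\mathfrak h_1$ the function $J^*u=\chi vu$ is smooth and compactly supported, so
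$$\|P_{W_x}P_1\|\le C(1+|x|)^{-3}.\tag{4.1}$$

For $b-a\in\{0,1,2,\dots\}$ put $W[a,b]:=W_a\oplus W_{a+1}\oplus\cdots\oplus W_b$. Then $S_{\omega_0}(W[a,b])=\sigma(b-a+1)$ for a function $\sigma\ge0$. It is concave by (S.2), and $\sigma(n)/n\to0$ by Szegő's theorem, since the symbol is a projection. Hence $\sigma(n+1)-\sigma(n)\to0$.

### 4.2 Transport of regions

**Lemma 4.1.** *Let $A\subset\hat{\mathfrak h}$ be finite-dimensional, $A_t:=e^{-it\hat h}A$, and let $\eta:[t_0,t_1]\to[0,1/2]$ be continuous. Suppose that $\|P_{A_t}^\perp P_1\|\le\eta(t)$ for all $t$, or that $\|P_{A_t}P_1\|\le\eta(t)$ for all $t$. Then*
$$|S_\omega(A_{t_1})-S_\omega(A_{t_0})|\le C\Big(\eta(t_0)+\eta(t_1)+\int_{t_0}^{t_1}\eta\Big).$$

*Proof.* *(Step I) A short time step.* We have $\omega\circ\tau^0_{-s}=\omega\circ\tau_s\circ\tau^0_{-s}$. The automorphism $\tau_s\circ\tau^0_{-s}$ is conjugation by a unitary $e^{isV}+O(s^2)$. By (S.3), for finite-dimensional $B$ and $s\downarrow0$,
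$$S_\omega(e^{-is\hat h}B)=S_{\omega(e^{isV}\cdot\,e^{-isV})}(B)+O(s^2\log(1/s)).\tag{4.2}$$
The remainder depends on $V$ and $\dim B$, but not otherwise on $B$. If $B\supset\mathfrak h_0$ or $B\perp\mathfrak h_0$, the main term equals $S_\omega(B)$.

*(Step II) Correcting the regions.* Let $Q=P_A$ in the first case and $Q=P_A^\perp$ in the second. Define maps from $\mathfrak h_0$ to $\hat{\mathfrak h}$ by
$$y:=e^{it\hat h}|_{\mathfrak h_0},\qquad w:=(1-Q)y,\qquad z:=y-w.$$
Since $h\mathfrak h_0\subset\mathfrak h_1$, we have $\|w\|+\|\dot w\|\le C\eta$. Also $z^*z=1-w^*w\ge3/4$. Put
$$\Theta_t:=yy^*-z(z^*z)^{-1}z^*.$$
After expansion, every term of $\Theta_t$ and $\dot\Theta_t$ contains $w$, $\dot w$ or one of their adjoints. Hence $\|\Theta_t\|_1+\|\dot\Theta_t\|_1\le C\eta(t)$.

The space $\operatorname{Ran}Q\ominus\operatorname{Ran}z$ is orthogonal to $\operatorname{Ran}y$. So $Q+\Theta_t$ is a projection whose range contains $e^{it\hat h}\mathfrak h_0$. Let $B_t$ be the range of $P_A+\Theta_t$ in the first case and of $P_A-\Theta_t$ in the second. Then $\dim B_t=\dim A$, and $\tilde A_t:=e^{-it\hat h}B_t$ contains $\mathfrak h_0$ or is orthogonal to it.

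Lemma 2.1 and (4.2) now give
$$|S_\omega(\tilde A_{t+s})-S_\omega(\tilde A_t)|\le C\|\Theta_{t+s}-\Theta_t\|_1+O(s^2\log(1/s)).$$
Sum over a partition of $[t_0,t_1]$ and let its mesh tend to zero. The remainders disappear, and we obtain the bound $C\int\eta$. At the two endpoints, Lemma 2.1 compares $\tilde A_t$ with $A_t$. $\square$

**Lemma 4.2.** *There is an integer $R_0\ge1$, independent of $V$ and $\omega$, such that the following holds for $R\ge R_0$.*

1. *If both $[a,b]$ and $[a+t,b+t]$ contain $[-R,R]$, then*
$$|S_\omega(\mathfrak g\oplus W[a+t,b+t])-S_\omega(\mathfrak g\oplus W[a,b])|\le C/R.$$
2. *If $b\le-R$ or $a\ge R$, then $|S_\omega(W[a,b])-\sigma(b-a+1)|\le C/R$.*

*Proof.* (1) Apply Lemma 4.1 to $A=G\oplus W[a,b]$ with $G\to\mathfrak g$. By (4.1), at an intermediate time $t'$ we may take
$$\eta(t')=C|a+t'|^{-2}+C|b+t'|^{-2}+\|P_{\mathfrak g\ominus G}\,e^{it'\hat h}P_1\|.$$
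The last term tends to zero uniformly on bounded time intervals. Since also $e^{-it\hat h}G\to\mathfrak g$, the claim follows.

(2) Let $b\le-R$. Lemma 4.1 with $\eta(t)=C|b+t|^{-2}$ gives
$$|S_\omega(W[a,b])-S_\omega(W[a+t,b+t])|\le C/R\qquad(t<0).$$
For $f\in\operatorname{Ran}J$, the vector $e^{-it\hat h}f$ tends weakly to zero as $|t|\to\infty$. By (2.4), $N^{1/2}e^{-it\hat h}f\to0$. In other words, the asymptotic annihilation operators annihilate $\Psi$.

Choose an adapted finite-dimensional $Z$ with $W[a,b]\subset Z\subset\operatorname{Ran}J$. Then $\gamma(e^{-it\hat h}Z)\to0$ by (2.1). By Lemma 2.3, $S_\omega(W[a+t,b+t])\to\sigma(b-a+1)$. The case $a\ge R$ is symmetric. $\square$

For integers $T\ge1$ define
$$D_\omega(T):=S_\omega(\mathfrak g\oplus W[-T,T])-\sigma(2T+1).$$

**Proposition 4.3.** *We have $|D_\omega(T)|\le C$. The limit $s_\infty(\omega):=\lim_{T\to\infty}D_\omega(T)$ exists and is nonnegative.*

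*Proof.* For integers $T>R\ge R_0$ put
$$Z_R:=\mathfrak g\oplus W[-R,R],\qquad W_T^-:=W[R-2T,-R-1],\qquad W_T^+:=W[R+1,2T-R].$$
The space $Z_R\oplus W_T^\pm$ is the translate of $\mathfrak g\oplus W[-T,T]$ by $\pm(T-R)$. Both parts of Lemma 4.2 give, for either sign,
$$\Big|D_\omega(T)-S_\omega(Z_R|W_T^\pm)+\sigma(2T+1)-\sigma(2T-2R)\Big|\le C/R.\tag{4.3}$$
By (S.1) and (2.2), the conditional entropy and the difference of the two $\sigma$'s are bounded by $CR$. Taking $R=R_0$ proves $|D_\omega(T)|\le C$ for $T>R_0$. For $T\le R_0$ this bound is immediate.

Now fix $R$ and let $T\to\infty$. The difference of the $\sigma$'s tends to zero. By (S.2), $S_\omega(Z_R|W^-_T)$ is nonincreasing in $T$, so it converges. Thus $\limsup D_\omega-\liminf D_\omega\le C/R$ for every $R$, and the limit exists.

Adding the two versions of (4.3) and using $S_\omega(Z_R|W_T^-)+S_\omega(Z_R|W_T^+)\ge0$, we get $s_\infty(\omega)\ge-C/R$ for every $R$. $\square$

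### 4.3 The entropy bound

**Theorem 4.4.** *Assume (A.1)–(A.3). There is a constant $C$ with the following property. For every interaction $V$, every ground state $\omega$, all $1\le\ell\le L$ and every subspace $A$ with $\mathfrak h_\ell\subset A\subset\mathfrak h_L$,*
$$|S_\omega(A)-S_{\omega_0}(A)|\le C\big(1+\log(L/\ell)\big).$$

*Proof.* Let $e$ be a principal vector of type $(j,n)$, regarded as a function on $(-\pi,\pi)$. Its $x$-th Fourier coefficient is bounded by $C2^{-j/2}$, through the $L^1$ norm. It is also bounded by $C(n+1)^{3/2}2^{j/2}/|x|$, through the total variation. Hence $W[-\ell,\ell]$ satisfies (3.1) with $L=\ell$.

Proposition 3.3, (2.2) and Proposition 4.3 give
$$S_\omega(U_\ell)\le\Delta_\omega(W[-\ell,\ell])+C\le D_\omega(\ell)+C\le C.\tag{4.4}$$
The theorem now follows from Lemma 3.1 and Proposition 3.3. $\square$

**Corollary 4.5.** *Assume (A.1)–(A.3).*

1. *$S_\omega(E(|\varepsilon|>\lambda)\mathfrak h)\le C$ for all $\lambda>0$.*
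2. *If $\omega_1,\dots,\omega_m$ are ground states for the same $V$ and $\|\omega_i-\omega_k\|=2$ for $i\ne k$, then $m\le C$.*

*Proof.* (1) For $\lambda>\delta$ the space lies in $\mathfrak r$, and (2.2) applies. Otherwise choose $k\ge0$ with $2^{-k-1}\delta<\lambda\le2^{-k}\delta$. The space contains $U_{2^k}$, and the orthogonal complement of $U_{2^k}$ in it has $\gamma\le C$ by Proposition 2.5. Use (2.2) and (4.4).

(2) The mean $\bar\omega$ of the $\omega_i$ is a ground state. Their restrictions to $\mathfrak A(\mathfrak h_L)$ become perfectly distinguishable as $L\to\infty$. Holevo's bound gives
$$\log m\le\liminf_{L\to\infty}\Big(\Delta_{\bar\omega}(\mathfrak h_L)-\frac1m\sum_i\Delta_{\omega_i}(\mathfrak h_L)\Big),\tag{4.5}$$
and Theorem 4.4 bounds the right-hand side. $\square$

## 5 Tight-binding models

### 5.1 Boundedness in all dimensions

Let $\mathfrak h=\mathfrak i\oplus\ell^2(\mathbb Z^d;\mathbb C^q)$, where the finite-dimensional space $\mathfrak i$ carries the impurity orbitals. Let $h=1$ on $\mathfrak i$. This is no restriction, since any other impurity Hamiltonian can be absorbed into $V$. On the lattice let $h$ be the Fourier multiplier by a real trigonometric polynomial $\varepsilon(k)$, which includes the chemical potential.

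- **(B)** $\nabla\varepsilon(k)\ne0$ whenever $\varepsilon(k)=0$.

The interaction $V$ is any even self-adjoint operator on $\mathfrak i$ and the sites $|x|_\infty\le x_0$.

**Theorem 5.1.** *Assume (B). Let $\Lambda\subset\mathbb R^d$ be any bounded set with $0$ in its interior, and put $A_L:=\mathfrak i\oplus\ell^2(L\Lambda\cap\mathbb Z^d;\mathbb C^q)$. Then*
$$\sup_V\ \sup_\omega\ \sup_{L\ge1}\ |S_\omega(A_L)-S_{\omega_0}(A_L)|<\infty,$$
*where $\omega$ runs through the ground states for $V$.*

*Proof.* Let $x_1\ge1$ bound the hopping range, and let $\mathfrak h_L$ consist of $\mathfrak i$ and the sites $|x|_\infty\le x_0+Lx_1$. Then (A.1) holds.

Near zero, the entries of $\rho(\lambda)$ are integrals of $e^{ik\cdot x}/|\nabla\varepsilon|$ over the level set $\{\varepsilon=\lambda\}$. The flow of the analytic vector field $\nabla\varepsilon/|\nabla\varepsilon|^2$ carries $\{\varepsilon=0\}$ onto these level sets. This proves (A.2).

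It suffices to check (A.3) for small $\lambda$. Split $f\in E([-\lambda,\lambda])\mathfrak h$ into $d$ orthogonal pieces $f_i$, where $|\partial_i\varepsilon|\ge c>0$ on the support of $\hat f_i$. Each line in direction $i$ meets this support in a set of measure at most $C\lambda$, because $\varepsilon$ has a bounded number of monotone pieces on the line. By the Cauchy–Schwarz inequality and Plancherel's theorem, the squared norm of $f_i$ on a lattice hyperplane normal to direction $i$ is at most $C\lambda\|f_i\|^2$. Summing over $O(L)$ hyperplanes gives (A.3).

For large $L$ we have $\mathfrak h_{\lfloor cL\rfloor}\subset A_L\subset\mathfrak h_{\lceil c'L\rceil}$ with constants $c,c'>0$, so Theorem 4.4 applies. For bounded $L$ use (S.1). $\square$

### 5.2 Existence of the boundary entropy

We now consider the half-line. Let $\mathfrak h=\mathfrak i\oplus\ell^2(\{1,2,\dots\};\mathbb C^q)$, with $h=1$ on $\mathfrak i$ and
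$$(hf)(x)=-f(x+1)-f(x-1)-\mu f(x),\qquad f(0):=0,\quad|\mu|<2.$$
Let $\mathfrak h_L$ consist of $\mathfrak i$ and the sites $1,\dots,x_0+L$, where $x_0\ge1$. Assumptions (A.1)–(A.3) follow from Section 5.1 by restriction to odd functions on $\mathbb Z$.

Define $k(\varepsilon)\in(0,\pi)$ by $\varepsilon=-2\cos k-\mu$. We may take
$$v(\varepsilon)u=\big(2k'(\varepsilon)/\pi\big)^{1/2}\sum_x\sin(k(\varepsilon)x)\,u(x).$$
Then $r=r_1=q$, $\mathfrak h_c=E((-2\delta,2\delta))\mathfrak h$ and $\mathfrak r=E(|\varepsilon|>\delta)\mathfrak h\oplus\mathfrak l$.

To compare $\mathfrak h_L$ with a chiral region up to $o(1)$, we need the following continuity property.

**Lemma 5.2.** *Let $\mathfrak k=\mathfrak k_+\oplus\mathfrak k_-$ be a Hilbert space with Fermi sea $\omega_0$, and let $M\subset\mathfrak k$ be adapted and finite-dimensional. Let $\varphi_n$ be states on $\mathfrak A(U_n'\oplus M)$, where the $U_n'\perp\mathfrak k$ are finite-dimensional. Put $\omega_n:=\varphi_n\times\omega_0|_{\mathfrak A(\mathfrak k\ominus M)}$ and*
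$$d_n(A):=S_{\omega_n}(U_n'\oplus A)-S_{\omega_0}(A).$$
*If $A_n,B_n\subset\mathfrak k$ are finite-dimensional and $P_{A_n}$, $P_{B_n}$ converge strongly to the same projection, then $d_n(A_n)-d_n(B_n)\to0$.*

*Proof.* See the Appendix. $\square$

**Theorem 5.3.** *For every interaction $V$ and every ground state $\omega$ of the half-line model,*
$$\lim_{L\to\infty}\big(S_\omega(\mathfrak h_L)-S_{\omega_0}(\mathfrak h_L)\big)=s_\infty(\omega),\qquad0\le s_\infty(\omega)\le C.$$

*Proof.* Put $T_L:=\lfloor k'(0)L\rfloor$ and $B_L:=G_L\oplus W[-T_L,T_L]$, where $G_L\to\mathfrak g$. By (2.2) and Proposition 4.3, $\Delta_\omega(B_L)\to s_\infty(\omega)$. It remains to show that $\Delta_\omega(\mathfrak h_L)-\Delta_\omega(B_L)\to0$. By compactness we may restrict to a subsequence along which $2^{-j_L}L\to a\in[1,2]$.

*(Step I) Reduction to finitely many modes.* Fix an integer $m\geq 1$. Choose an adapted finite-dimensional $G\subset E(|\varepsilon|>\delta)\mathfrak h$ with $\gamma(\mathfrak r\ominus G)\le2^{-m}$. For $j_L>m$ decompose $\hat{\mathfrak h}$ as follows.

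- $M$ is spanned by the principal vectors with $|j-j_L|\le m$ and $n\le m$.
- $U$ is spanned by $G$ and the principal vectors with $j<j_L-m$ and $n<j_L-j$.
- $I$ is spanned by the principal vectors with $j>j_L+m$ and $n<j-j_L$.
- $Y$ is the remaining part.

Proposition 2.5 gives $\gamma(Y)\le C2^{-m/4}$. Both $A=\mathfrak h_L$ and $A=B_L$ satisfy (3.1) with $\ell=L$. In both cases $\|P_A^\perp P_G\|_1\to0$, since $G\subset\mathfrak h\cap(\mathfrak g\oplus\operatorname{Ran}J)$. Summing as in Proposition 3.3, we find that the right-hand side of (3.2) is at most $C2^{-m/4}+o(1)$ for both regions.

*(Step II) Rescaling.* Choose a unitary from $\hat{\mathfrak h}$ onto $\mathfrak k:=L^2(\mathbb R;\mathbb C^q)$ with two properties. On $E([-\delta,\delta])\mathfrak h$ it is the dilation $f\mapsto2^{-j_L/2}f(2^{-j_L}\cdot)$. It maps the remainder of $\hat{\mathfrak h}_\pm$ onto the functions supported in $\pm\varepsilon>2^{j_L}\delta$. The image of $M$ does not depend on $L$.

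Compressed to $E([-\delta,\delta])\mathfrak h$, the projections onto $\mathfrak h_L$ and $B_L$ have the kernels
$$\frac2\pi\sqrt{k'(\varepsilon)k'(\tilde\varepsilon)}\sum_{x=1}^{x_0+L}\sin(k(\varepsilon)x)\sin(k(\tilde\varepsilon)x)\qquad\text{and}\qquad\frac1{2\pi}\sum_{|x|\le T_L}e^{-ix(\varepsilon-\tilde\varepsilon)}.$$
Sum the geometric series and use $0<k(0)<\pi$. After the dilation, both kernels converge locally uniformly to
$$\frac{\sin\big(ak'(0)(\varepsilon-\tilde\varepsilon)\big)}{\pi(\varepsilon-\tilde\varepsilon)},$$
which is the kernel of a projection. Thus the two sequences of projections converge weakly, and hence strongly, to the same projection.

Lemma 5.2, applied to the states $\omega'$ of Lemma 3.2, now yields
$$\limsup|\Delta_\omega(\mathfrak h_L)-\Delta_\omega(B_L)|\le C2^{-m/4}.$$
Let $m\to\infty$. $\square$

### 5.3 Weak coupling

**Theorem 5.4.** *In the half-line model let $V=V_0+V_1$, with even self-adjoint $V_0\in\mathfrak A(\mathfrak i)$ and $V_1\in\mathfrak A(\mathfrak h_0)$. Then every ground state satisfies*
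$$0\le s_\infty(\omega)\le S_\omega(\mathfrak i)+C\|V_1\|^{1/2}.$$

*Proof.* Put $\alpha:=\|V_1\|$. By Theorem 5.3 we may assume $\alpha\le1$. Note that $\mathfrak i\subset\mathfrak g$.

On the invariant subspace $\mathfrak h\ominus\mathfrak i$ we have $H\Xi f-\Xi hf=[V_1,c(f)^*]\Psi$. Hence (2.3) holds there with $x_a=0$ and $\|y_a\|\le2\alpha$. Step II of Proposition 2.5 gives $\gamma(\mathfrak g\ominus\mathfrak i)\le C\alpha^{1/2}$. By (2.2),
$$S_\omega(\mathfrak g)\le S_\omega(\mathfrak i)+C\alpha^{1/2}.$$

Next let $B\supset\mathfrak i$ be finite-dimensional. In (4.2) we may replace $e^{isV}$ by $e^{isV_1}e^{isV_0}$, and the second factor does not affect the entropy of $B$. Apply (S.4) to $V_1$ with $X=P_B\mathfrak h_0$ and $Z=P_B^\perp\mathfrak h_0$. Summing over a fine partition gives
$$|S_\omega(e^{-it\hat h}B)-S_\omega(B)|\le C\alpha|t|.$$
Taking $B=G\oplus W[a,b]$ with $\mathfrak i\subset G\to\mathfrak g$, we extend this to $\mathfrak g\oplus W[a,b]$.

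For $T>R\ge R_0$, move $[-T,T]$ to $[R-2T,R]$ by Lemma 4.2 (1). Then move it to $[-R-2T,-R]$ by the last estimate. Subadditivity and Lemma 4.2 (2) give
$$D_\omega(T)\le S_\omega(\mathfrak g)+C/R+C\alpha R.$$
Let $T\to\infty$ and choose $R=R_0+\lceil\alpha^{-1/2}\rceil$. If $\alpha=0$, let $R\to\infty$ instead. $\square$

**Example 5.5.** Consider the Kondo model with spin $S$, any number of channels, and exchange constant $J_K$ of either sign. Take $\mathfrak i=\mathbb C^{2S+1}$, and let $\Pi\in\mathfrak A(\mathfrak i)$ project onto the one-particle sector. Let $V_1=\Pi V_1\Pi$ be the exchange interaction with the first site. Choose $V_0$ so that the total Hamiltonian of $\mathfrak i$ is $U_0(1-\Pi)$, with $U_0>\|V_1\|$.

For a matrix unit $a=\Pi a(1-\Pi)\in\mathfrak A(\mathfrak i)$, the ground state condition gives $0\le(\|V_1\|-U_0)\,\omega(a^*a)$. Hence $\omega(\Pi)=1$, and
$$0\le s_\infty(\omega)\le\log(2S+1)+C|J_K|^{1/2}.$$
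By (4.5), for small $|J_K|$ there are at most $2S+1$ mutually orthogonal ground states.

## 6 Concluding remarks

### 6.1 The Calabrese–Cardy formula

The free half-line entropy has the asymptotics $\frac q6\log L+\text{const}+o(1)$; see [10]. Theorem 5.3 shows that an arbitrary impurity changes only the constant, and only upward. Corollary 4.5 (1) is an area law in energy space, for an entropy whose saturation was observed numerically in [25].

### 6.2 Sharpness

The logarithm in Theorem 4.4 cannot be removed. Take the nearest-neighbor chain on $\mathbb Z$ with $q=1$, let $V$ cancel the bond $(0,1)$, and let $A$ be the interval $[-2,L]$. The free asymptotics [10, 15] give $\Delta_\omega(A)=-\frac16\log L+O(1)$. For $V_1=0$, Theorem 5.4 is attained by the product of a ground state of $\mathfrak i$ with the Fermi sea, for which $s_\infty(\omega)=S_\omega(\mathfrak i)$.

### 6.3 What is not proved

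We do not compute $s_\infty(\omega)$ in the Kondo model, nor do we identify it with the thermodynamic residual entropy. For $d\ge2$ we prove boundedness but not convergence. The finite range of $h$ is used, so the continuum results of [19, 20] are not special cases of ours.

## 7 Appendix

### 7.1 Proof of Lemma 2.1

By Jordan's normal form of two subspaces,
$$A=(A\cap B)\oplus A'\oplus\operatorname{span}\{a_k\},\qquad B=(A\cap B)\oplus B'\oplus\operatorname{span}\{a_k\cos\vartheta_k+a_k'\sin\vartheta_k\}.$$
Here $0<\vartheta_k<\pi/2$, the vectors $a_k,a_k'$ are orthonormal, and $A\cap B$, $A'$, $B'$ and the planes $\operatorname{span}\{a_k,a_k'\}$ are mutually orthogonal. Thus
$$\|P_A-P_B\|_1=\dim A'+\dim B'+2\sum_k\sin\vartheta_k.$$
By (S.1), removing $A'$ and $B'$ costs at most $\log2$ per dimension. The rotation in the $k$-th plane is generated by $i\big(c(a_k)^*c(a_k')-c(a_k')^*c(a_k)\big)$, which has norm one. By (S.4) it costs at most $C\vartheta_k$. Perform these rotations one after another. $\square$

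### 7.2 Proof of Lemma 2.2

Put $Y:=(U\oplus I)^\perp$ and $K:=P_U+P_YP_AP_Y$. Then $K$ has finite rank, $0\le K\le1$, and
$$P_A-K=-P_A^\perp P_U+P_AP_I-P_UP_A^\perp P_Y+P_IP_AP_Y.$$
Hence $\|P_A-K\|_1\le2(\|P_A^\perp P_U\|_1+\|P_AP_I\|_1)$.

Let $A'$ be the spectral subspace of $K$ for $(1/2,1]$. It contains $U$ and is orthogonal to $I$. Since $\min(x,1-x)\le2(x-x^2)$ on $[0,1]$,
$$\|K-P_{A'}\|_1\le2\|K-K^2\|_1\le6\|K-P_A\|_1.$$
The triangle inequality completes the proof. $\square$

### 7.3 Proof of Lemma 5.2

*(Step I) The Fermi sea.* Let $Z$ be finite-dimensional, and let $X_n\perp Z$ be finite-dimensional subspaces whose projections converge strongly. We claim that $S_{\omega_0}(Z|X_n)$ converges, to a number that depends only on $Z$ and $\lim P_{X_n}$.

Let $P$ be the projection onto $\mathfrak k_-$. Then $S_{\omega_0}(X)=\operatorname{Tr}\psi(P_XPP_X)$ with $\psi(x)=-x\log x-(1-x)\log(1-x)$. For absolutely continuous $\zeta$ with $\zeta(0)=0$, Cauchy's interlacing theorem gives
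$$\big|\operatorname{Tr}\zeta(P_{Z\oplus X}PP_{Z\oplus X})-\operatorname{Tr}\zeta(P_XPP_X)\big|\le\dim Z\int_0^1|\zeta'|.$$
Since $\psi'\in L^1$, we may replace $\psi$ by a polynomial, with an error that is small uniformly in $X$. For a polynomial, the difference is a finite sum of traces of words in $P,P_X,P_Z$, each containing $P_Z$. These traces converge when $P_X$ converges strongly. This proves the claim.

*(Step II) The general case.* Let $Q$ be the common limit of $P_{A_n}$ and $P_{B_n}$. Put
$$M_1:=QM,\qquad M_2:=(1-Q)M,\qquad Z:=M_1\oplus M_2\supset M.$$
Let $s_*$ be the limit in Step I for the projection $Q-P_{M_1}$. Fix a finite-dimensional $G\subset\operatorname{Ran}Q\ominus M_1$.

Apply Lemma 2.2 with $U=M_1\oplus G$ and $I=M_2$. It changes $P_{A_n}$ by $o(1)$ in trace norm, and hence $d_n(A_n)$ by $o(1)$. So we may assume that $A_n=M_1\oplus X_n$ with $G\subset X_n$ and $X_n\perp Z$. Then $P_{X_n}\to Q-P_{M_1}$ strongly. As $\omega_n=\omega_0$ on $\mathfrak A(X_n)$,
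$$d_n(A_n)=S_{\omega_n}(U_n'\oplus M_1|X_n)-S_{\omega_0}(M_1|X_n).$$
Let $d_n^G$ be the same expression with $G$ in place of $X_n$. By (S.2),
$$0\le S_{\omega_n}(U_n'\oplus M_1|G)-S_{\omega_n}(U_n'\oplus M_1|X_n)\le S_{\omega_n}(U_n'\oplus Z|G)-S_{\omega_n}(U_n'\oplus Z|X_n).$$
For every finite-dimensional $X\subset\mathfrak k\ominus Z$, the product form of $\omega_n$ gives
$$S_{\omega_n}(U_n'\oplus Z|X)=S_{\varphi_n}(U_n'\oplus M)+S_{\omega_0}(Z|X).$$
So the upper bound above equals $S_{\omega_0}(Z|G)-S_{\omega_0}(Z|X_n)$. The same two-sided bound holds for $S_{\omega_0}(M_1|G)-S_{\omega_0}(M_1|X_n)$. By Step I,
$$\limsup_n|d_n(A_n)-d_n^G|\le S_{\omega_0}(Z|G)-s_*.$$
The same estimate holds for $B_n$, with the same $d_n^G$. By Step I again, the right-hand side tends to zero as $G$ increases to $\operatorname{Ran}Q\ominus M_1$. $\square$
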